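\documentclass{amsart}
\usepackage{amssymb,amsfonts}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\numberwithin{equation}{section}

\newcommand{\cpx}[1]{\|#1\|}
\newcommand{\dft}{\delta}
\newcommand{\eps}{\varepsilon}

\title{A short proof of the classification of integers of small defect}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $\cpx{n}$ be the least number of ones from which $n$ can be built by sums
and products, and let $\dft(n)=\cpx{n}-3\log_3 n$ be the \emph{defect} of $n$.
We give a short proof of the main theorem of Altman and Zelinsky, which
describes recursively the numbers of defect below a given bound. We also prove
its principal consequences directly, without running the recursion: the list of
all $n$ with $\dft(n)<12\dft(2)$, the formula $\cpx{2^a3^k}=2a+3k$ for
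$a\le21$ and $a+k\ge1$, and the estimate
$\Theta_r((\log x)^{\lfloor r\rfloor+1})$ for the number of $n\le x$ with
$\dft(n)<r$. No earlier result is assumed.
\end{abstract}

\maketitle

\section{Introduction}

Every positive integer $n$ is the value of an expression formed from $1$, $+$,
$\cdot$ and parentheses. The number of ones in a shortest such expression is
the \emph{complexity} $\cpx{n}$. For example, $7=(1+1)(1+1+1)+1$ and
$\cpx{7}=6$. The subject goes back to Mahler and Popken \cite{MP} and became
widely known through Guy \cite{Guy}. Selfridge (see \cite{Guy}) found the
largest number of each complexity, which gives $\cpx{n}\ge3\log_3n$, and
Rawsthorne \cite{Raws} found the second largest.

Altman and Zelinsky \cite{AZ} studied the numbers for which Selfridge's bound
is nearly sharp, using the following notions.

\begin{defn}
The \emph{defect} of $n$ is $\dft(n)=\cpx{n}-3\log_3n$. The number $n$ is a
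\emph{leader} unless $3\mid n$ and $\cpx{n}=3+\cpx{n/3}$. We write $A_r$ for the
set of $n$ with $\dft(n)<r$, and $B_r$ for the set of leaders in $A_r$. The
numbers of their elements up to $x$ are $A_r(x)$ and $B_r(x)$.
\end{defn}

Their main theorem \cite[Theorem~29]{AZ} fixes a step $0<\alpha<1$ and lists
five ways in which an element of $B_{(k+1)\alpha}$ can arise from $A_{k\alpha}$
and finitely many other numbers. It underlies Altman's proof that the defects
are well-ordered \cite{WO}, and the recent theorem of Konyagin and Oganesyan
\cite{KO} that $\cpx{n}>3.06\log_3n$ for almost all $n$.

\subsection{Main Results}

We give a shorter proof of this theorem, which appears below with its original
hypotheses and conclusions as Theorem~\ref{method}. The proof in \cite{AZ}
factors $n$ completely and then regroups the factors by a partition lemma for
real numbers, which has separate proofs for $k=1$ and $k\ge2$. We replace all
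of this by the choice of one minimal divisor.

The longest argument in \cite{AZ} applies the theorem to determine
$A_{12\dft(2)}$ \cite[Theorem~31]{AZ}. It starts from Rawsthorne's theorem and
passes through eleven rounds of generating and pruning candidates. We obtain
the same list, Theorem~\ref{list}, in one step. The reason is that apart from
$2$ and $3$, a multiplicatively irreducible number in this range must be one
more than a product of twos and threes (Proposition~\ref{onestep}). The list
yields the following.

\begin{thm}[{\cite[Theorem~7]{AZ}}]\label{powers}
If $0\le a\le21$, $k\ge0$ and $a+k\ge1$, then $\cpx{2^a3^k}=2a+3k$.
\end{thm}

We deduce this in Section~\ref{secpowers}. The last result concerns all
thresholds.

\begin{thm}[{\cite[Theorem~52]{AZ}}]\label{count}
For each $r>0$, as $x\to\infty$,
\[
B_r(x)=\Theta_r\bigl((\log x)^{\lfloor r\rfloor}\bigr),\qquad
A_r(x)=\Theta_r\bigl((\log x)^{\lfloor r\rfloor+1}\bigr).
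\]
The upper bounds hold for all $x\ge2$ with effective constants.
\end{thm}

The original proof needs Theorem~\ref{method} for its inductive step and the
computed list for its base case. The proof in Section~\ref{seccount} needs
neither.

\subsection{Discussion}

All the theorems here are due to Altman and Zelinsky, and so are several of the
tools. Good factorizations and solid numbers come from \cite{AZ}, and
Lemmas~\ref{add} and~\ref{drop} recast the additive half of the original proof.
We also keep their use of integrality to certify complexities, their step size
$r/(\lfloor r\rfloor+1)$, and their examples for the lower bounds in
Theorem~\ref{count}. What we contribute is the minimal divisor argument,
Proposition~\ref{onestep}, and the form of the induction in
Section~\ref{seccount}.

That induction is related to Altman's low-defect polynomials \cite{WO,Rep}, in
which each variable accounts for a unit of defect, although his covering
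theorems themselves depend on \cite{AZ}. With those methods and a computer he
extended Theorem~\ref{powers} to $a\le48$ \cite{Alg}. He also mentions in
\cite{Int} an earlier derivation, by transforming expressions, of formulas for
the $r$th largest number of a given complexity. We have not seen that argument,
and we know of no published proof of Theorem~\ref{method}, \ref{list}
or~\ref{count} that differs from the original.

\section{Basic properties of the defect}

We include a proof of Selfridge's bound.

\begin{prop}\label{selfridge}
Every $n\ge1$ has $\dft(n)\ge0$.
\end{prop}

\begin{proof}
We show by induction that an expression with $\ell$ ones has value at most
$3^{\ell/3}$. This holds for $1$ and passes to products. It passes to $a+b$ when
$a,b\ge2$, since $a+b\le ab$, and to $a+1$ when $a\ge3$, since $4/3<3^{1/3}$.
The remaining sums have value $2$ or $3$ and use at least two or three ones
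respectively.
\end{proof}

So an expression for $n$ with fewer than $3\log_3n+1$ ones is shortest. This
gives $\cpx{3^k}=3k$ for $k\ge1$, and the values
\begin{equation}\label{small}
\begin{array}{c|ccccccccccc}
n&1&2&3&4&5&6&7&8&9&10&28\\ \hline
\cpx{n}&1&2&3&4&5&5&6&6&6&7&10
\end{array}
\end{equation}

\section{Good products and good sums}

\subsection{Good Factorizations}

\begin{defn}
A factorization $n=n_1\cdots n_s$, with $s\ge1$, is \emph{good} if
$\cpx{n}=\sum\cpx{n_i}$, or equivalently $\dft(n)=\sum\dft(n_i)$. A number $p>1$
is \emph{irreducible} ($m$-irreducible in \cite{AZ}) if it has no good
factorization with two factors.
\end{defn}

By \eqref{small}, the irreducible numbers up to $10$ are $2,3,5,7$, and
$28=4\cdot7$ is not irreducible.

\begin{prop}\label{good}
(1) A good factorization stays good if some of its factors are merged into one,
or if a factor is replaced by a good factorization of that factor.

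(2) Every $n>1$ has a good factorization into irreducibles.

(3) In a good factorization of a leader, all factors are leaders.
\end{prop}

\begin{proof}
(1) Neither operation increases $\sum\cpx{n_i}$, which is always at least
$\cpx{n}$.

(2) A good factorization of a number above $1$ has no factor $1$, so this
follows from (1) by induction on $n$.

(3) If some factor has a good factorization $3\cdot m$, substitute it and merge
everything except this $3$. Then $n=3\cdot(n/3)$ is good, so $n$ is not a leader.
\end{proof}

\subsection{Solid Numbers and Splittings}

\begin{defn}
A sum $n=a+b$ is \emph{good} if $\cpx{n}=\cpx{a}+\cpx{b}$. A number is
\emph{solid} if it is not a good sum. A \emph{splitting} of $n$ is a good sum
$n=a+b$ in which $b\le a$ and $b$ is solid.
\end{defn}

For $p\ge2$ put
\[
g(p)=1-3\log_3\frac{p}{p-1}.
\]
This function increases to the limit $1$.

\begin{lem}\label{add}
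Every irreducible $p$ has a splitting. Any splitting $p=a+b$ satisfies
\begin{equation}\label{bbound}
\dft(a)+\cpx{b}\le\dft(p)+3\log_32.
\end{equation}
If $b=1$ then $\dft(p)=\dft(a)+g(p)$, and if $b>1$ then $\dft(p)>\dft(a)+3$.
\end{lem}

\begin{proof}
A shortest expression for $p$ ends in an addition, so there is a good sum
$p=a+b$. Take one with $b$ least; then $b\le a$. If $b=b'+b''$ were good, then
$p=(a+b')+b''$ would be good too. Hence $b$ is solid.

For any splitting, the definition of the defect gives
\[
\dft(p)=\dft(a)+\cpx{b}-3\log_3(1+b/a).
\]
This proves \eqref{bbound} and the claim for $b=1$. A solid $b>1$ is at least
$6$ by \eqref{small}, so $\cpx{b}\ge5$ by Proposition~\ref{selfridge}. As
$3\log_32<2$, the last claim follows from \eqref{bbound}.
\end{proof}

\section{The Classification Method}

Fix $0<\alpha<1$. The theorem has the following set of exceptions.

\begin{defn}
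The set $T_\alpha$ contains $1$ and each irreducible $p$ such that
$g(p)<\alpha$ and the only splitting of $p$ is $(p-1)+1$.
\end{defn}

The inequality $g(p)<\alpha$ rearranges to $1/(p-1)>3^{(1-\alpha)/3}-1$, so this
is the set defined in \cite{AZ}. It is finite because $g(p)\to1$.

\begin{lem}\label{drop}
An irreducible $p\notin T_\alpha$ has a splitting $a+b$ with
$\dft(a)\le\dft(p)-\alpha$.
\end{lem}

\begin{proof}
Either some splitting has $b>1$, or $g(p)\ge\alpha$. Apply Lemma~\ref{add}.
\end{proof}

\begin{thm}[{\cite[Theorem~29]{AZ}}]\label{method}
Let $k\ge1$ be an integer and $n\in B_{(k+1)\alpha}$. Then at least one of the
following holds.
\begin{enumerate}
\item Either $k=1$ and $n$ has a good factorization into two or three elements
of $B_\alpha$; or $k\ge2$ and $n$ has a good factorization $uv$ with
$u\in B_{i\alpha}$, $v\in B_{j\alpha}$, $i+j=k+2$ and $2\le i,j\le k$.
\item The number $n$ has a splitting $a+b$ with $a\in A_{k\alpha}$ and
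\[
\dft(a)+\cpx{b}<(k+1)\alpha+3\log_32.
\]
\item The number $n$ has a good factorization $uv$, where $u$ has a splitting
as in (2) and $v\in B_\alpha$.
\item The number $n$ lies in $T_\alpha$, and so $n=1$ or $\cpx{n}=\cpx{n-1}+1$.
\item The number $n$ has a good factorization $uv$, where $u\in T_\alpha$ and
$v\in B_\alpha$.
\end{enumerate}
\end{thm}

\begin{proof}
Since $1\in T_\alpha$, assume $n>1$. Call $d$ a \emph{good divisor} if it occurs
in a good factorization of $n$. By Proposition~\ref{good}, such a $d$ is a
leader with $\dft(d)\le\dft(n)$. Moreover, if $d<n$ then $n=d\cdot(n/d)$ is
good, so $n/d$ is a leader of defect $\dft(n)-\dft(d)$.

Let $u$ be the least good divisor with $\dft(u)\ge k\alpha$, or let $u=n$ if
there is none. Put $v=n/u$. Then $v=1$ or $v\in B_\alpha$.

\emph{Case 1: $u$ is irreducible.} If $u\in T_\alpha$, then (4) or (5) holds.
Otherwise Lemma~\ref{drop} and \eqref{bbound} give (2) or (3).

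\emph{Case 2: $u=yz$ is good, with $\dft(y)\ge\dft(z)$.} Here $y$ is a good
divisor smaller than $u$, so $\dft(y)<k\alpha$. Thus
$(i-1)\alpha\le\dft(y)<i\alpha$ for some $1\le i\le k$. If $i\ge2$, then
$n=y\cdot(n/y)$ satisfies (1), because $\dft(n/y)<(k+2-i)\alpha$.

If $i=1$, then $y,z\in B_\alpha$. For $k=1$, the factorization $n=yz$ or $n=yzv$
satisfies (1). For $k\ge2$ we have $\dft(u)<2\alpha\le k\alpha$, which forces
$u=n$; then $n=yz$ satisfies (1) with the indices $2$ and $k$.
\end{proof}

\section{Determination of the numbers of defect below $12\dft(2)$}

Put $\eps=\dft(2)=\log_3(9/8)$, so that $1/\eps=9.32\ldots$. All exponents below
are nonnegative integers.

\begin{thm}[{\cite[Theorem~31]{AZ}}]\label{list}
The set $A_{12\eps}$ consists of $1$ and the following numbers, whose
complexities are as stated.
\begin{enumerate}
\item $2^a3^k$ with $a\le11$ and $a+k\ge1$, of complexity $2a+3k$.
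\item $2^a3^k(2^b3^l+1)$ with $a+b\le2$ and $b+l\ge1$, of complexity
$2(a+b)+3(k+l)+1$.
\item $2^a3^kq$ with $a\le a_q$, of complexity $2a+3k+c_q$, where
\[
\begin{array}{c|ccccccccc}
q&5&7&19&13&55&37&25&17&73\\ \hline
a_q&6&5&3&2&2&1&0&0&0\\
c_q&5&6&9&8&12&11&10&9&13
\end{array}
\]
\end{enumerate}
In particular, each $n>1$ in $A_{12\eps}$ satisfies $\cpx{3^kn}=\cpx{n}+3k$ for
all $k$.
\end{thm}

\subsection{Irreducible numbers of small defect}

Below $12\eps$ there is no room to nest one irreducible number greater than $3$
inside another. This comes down to the three values
\[
\dft(5)/\eps=5.64\ldots,\qquad g(7)/\eps=5.40\ldots,\qquad
g(11)/\eps=6.89\ldots.
\]

\begin{prop}\label{onestep}
(1) If $m>1$ and $\dft(m)<5.3\eps$, then $m=2^b3^l$ with $\cpx{m}=2b+3l$.

(2) If $p\ge5$ is irreducible and $\dft(p)<12\eps$, then $p=2^b3^l+1$ with
$\cpx{p}=2b+3l+1$.
\end{prop}

\begin{proof}
(1) By Lemma~\ref{add}, an irreducible $p\ge7$ has
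$\dft(p)\ge g(p)\ge g(7)>5.3\eps$. Also $\dft(5)>5.3\eps$. So a good
factorization of $m$ into irreducibles contains only twos and threes.

(2) For $p=5$ and $p=7$ see \eqref{small}. Otherwise $p\ge11$. Since
$12\eps<3$, Lemma~\ref{add} shows that $(p-1)+1$ is a splitting of $p$ and that
\[
\dft(p-1)=\dft(p)-g(p)<12\eps-g(11)<5.3\eps.
\]
Now apply (1) to $p-1$.
\end{proof}

For $q=2^b3^l+1$, define
\[
h(q)=\frac{2b+3l+1-3\log_3q}{\eps}=b+\frac{g(q)}{\eps}.
\]
Each $p$ in Proposition~\ref{onestep}(2) has $\dft(p)=h(p)\eps$. The function
$h$ increases with $b$ and with $l$, and is less than $b+9.33$. The following
table gives pairs $q:h(q)$, truncated to two decimals. Dashes stand for
$q=2,3,4,9,10,28$, none of which is an irreducible number greater than $3$.
\[
\begin{array}{c|ccccc}
&l=0&l=1&l=2&l=3&l=4\\ \hline
b=0&-&-&-&-&82:9.01\\
b=1&-&7:6.40&19:8.95&55:9.86&163:10.17\\
b=2&5:5.64&13:9.28&37:10.62&109:11.09\\
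b=3&-&25:11.28&73:11.97&217:12.20\\
b=4&17:11.78&49:12.80\\
b=5&33:13.54
\end{array}
\]
From the last entry of a row onward, we have $\lfloor h\rfloor=b+9$ if $b\le2$,
and $h>12$ if $b\ge3$. In all further rows $h>12$.

\subsection{Proof of Theorem~\ref{list}}\label{secproof}

\begin{proof}
We have $\dft(1)=1<12\eps$. Let $n>1$ lie in $A_{12\eps}$, and take a good
factorization of $n$ into irreducibles. Write $n=2^a3^kq$, where $q$ is the
product of the factors greater than $3$. If there are none, then
$\dft(n)=a\eps$ and $n$ has form (1).

Otherwise, by the table, each factor in $q$ has defect at least $5.64\eps$, and
at least $6.40\eps$ unless it is $5$. These defects add up to less than
$12\eps$, so $q$ is a single irreducible or is $5\cdot5$. In both cases
$\dft(q)=h(q)\eps$; in the second this is because $5\cdot5$ and $2^3\cdot3+1$
both use ten ones. Therefore
\begin{equation}\label{budget}
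\dft(n)=(a+h(q))\eps,
\end{equation}
and so $a\le11-\lfloor h(q)\rfloor$. The tails of the first three rows of the
table now give form (2), and the nine other entries below $12$ give form (3).

Before proving the converse, we note the following.
\begin{itemize}
\item[$(*)$] If a number of form (1), (2) or (3) equals $2^i3^j$, then the
complexity stated for it is $2i+3j$.
\end{itemize}
Only form (2) needs checking. The factor $2^b3^l+1$ is prime to $6$ if
$b,l\ge1$, equals $3$ or $5$ if $l=0$, and is divisible by neither $3$ nor $8$
if $b=0$. So it must be $3$ or $4$, and it then contributes $3$ or $4$ to the
stated complexity, as required.

Now let $n$ have one of the three forms, with stated complexity $\ell$. Writing
out the twos and threes, with $q$ written as $2^b3^l+1$, gives an expression for
$n$ with $\ell$ ones. The quantity $\ell-3\log_3n$ is $a\eps$ or
$(a+h(q))\eps$, and in each case this is less than $12\eps$. So
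$n\in A_{12\eps}$. If $\cpx{n}<\ell$, then $\dft(n)<12\eps-1<3\eps$.
Proposition~\ref{onestep}(1) then gives $n=2^i3^j$ and $\cpx{n}=2i+3j$, which
equals $\ell$ by $(*)$, a contradiction. Hence $\cpx{n}=\ell$.
\end{proof}

\section{Applications}

\subsection{The integers of defect less than $1$}

Requiring $a<1/\eps$ in form (1), and $a+h(q)<1/\eps$ in \eqref{budget},
recovers \cite[Theorem~6]{AZ}. The elements of $A_1$ are the numbers $3^km>1$
for which $m$ is one of
\[
2^a\ (a\le9),\quad 5\cdot2^a\ (a\le3),\quad 7\cdot2^a\ (a\le2),\quad
13,\quad 19,\quad 3^l+1\ (l\ge1).
\]
Only a power of $3$ can have integral defect, so $\dft(n)=1$ only for $n=1$.

\subsection{The complexity of $2^a3^k$}\label{secpowers}

\begin{proof}[Proof of Theorem~\ref{powers}]
If $\cpx{2^a3^k}<2a+3k$, then $\dft(2^a3^k)\le21\eps-1<12\eps$, because
$9\eps<1$. So $2^a3^k$ is listed in Theorem~\ref{list}. By $(*)$ in
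Section~\ref{secproof} its complexity is $2a+3k$, a contradiction.
\end{proof}

\subsection{Counting the integers of defect less than $r$}\label{seccount}

This proof does not use Theorem~\ref{method} or Theorem~\ref{list}.

\begin{proof}[Proof of Theorem~\ref{count}]
Let $x\ge2$ and $L=\log_3x$. Put $\alpha=r/(\lfloor r\rfloor+1)$, so that
$0<\alpha<1$. We show by strong induction on $d\ge0$ that
\[
B_{(d+1)\alpha}(x)=O(L^d),\qquad A_{(d+1)\alpha}(x)=O(L^{d+1}),
\]
with effective constants depending on $\alpha$ and $d$. The case
$d=\lfloor r\rfloor$ gives the upper bounds.

Let $1<n\le x$ and $\dft(n)<(d+1)\alpha$. Sort a good factorization of $n$ into
irreducibles as
\[
n=3^e\,c\,p_1\cdots p_s,
\]
where $c$ is the product of the factors in $T_\alpha\setminus\{3\}$, and the
$p_i$ lie outside $T_\alpha$. An irreducible number other than $3$ is not a
power of $3$, so its defect is positive. Since $T_\alpha$ is finite and defects
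add, there are $O(1)$ possibilities for $c$.

Put $d_i=\lfloor\dft(p_i)/\alpha\rfloor$, so that $\sum d_i\le d$.
Lemma~\ref{drop} gives splittings $p_i=a_i+b_i$ with
\[
0\le\dft(a_i)\le\dft(p_i)-\alpha<d_i\alpha.
\]
Thus every $d_i\ge1$, and there are $O(1)$ possible sequences
$(d_1,\dots,d_s)$; for $d=0$ there is only the empty one. Given the sequence,
there are $O(L^{d_i})$ choices for $a_i$ by induction, and $O(1)$ choices for
$b_i$ because \eqref{bbound} bounds $\cpx{b_i}$. So $c\,p_1\cdots p_s$ takes
$O(L^d)$ values. Finally $e\le L$, and by Proposition~\ref{good}(1) we have
$e=0$ when $n$ is a leader other than $3$. This completes the induction.

For the lower bounds let $d=\lfloor r\rfloor$. If $d=0$, use the numbers $3^k$
with $k\ge1$, of which $3$ is a leader. If $d\ge1$, consider the distinct numbers
\[
N=3^{e_0}+\dots+3^{e_d}\le x,\qquad \lfloor L\rfloor>e_0>\dots>e_d\ge0.
\]
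Horner's rule in base $3$ gives $\cpx{N}\le3e_0+d$, so $\dft(N)<d\le r$. There
are $\binom{\lfloor L\rfloor}{d+1}$ such $N$. The
$\binom{\lfloor L\rfloor-1}{d}$ of them with $e_d=0$ are prime to $3$, and hence
are leaders.
\end{proof}

\begin{thebibliography}{9}

\bibitem{WO} H.~Altman, Integer complexity and well-ordering,
{\it Michigan Math.\ J.}, {\bf 64} (2015), 509--538; arXiv:1310.2894.

\bibitem{Rep} H.~Altman, Integer complexity: representing numbers of bounded
defect, {\it Theoret.\ Comput.\ Sci.}, {\bf 652} (2016), 64--85;
arXiv:1603.06122.

\bibitem{Alg} H.~Altman, Integer complexity: algorithms and computational
results, {\it Integers}, {\bf 18} (2018); arXiv:1606.03635.

\bibitem{Int} H.~Altman, Integer complexity: the integer defect,
{\it Mosc.\ J.\ Comb.\ Number Theory}, {\bf 8} (2019), no.~3; arXiv:1804.07446.

\bibitem{AZ} H.~Altman and J.~Zelinsky, Numbers with integer complexity close
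to the lower bound, {\it Integers}, {\bf 12} (2012), 1093--1125;
arXiv:1207.4841. Theorem numbers refer to the journal version.

\bibitem{Guy} R.~K.~Guy, Some suspiciously simple sequences,
{\it Amer.\ Math.\ Monthly}, {\bf 93} (1986), 186--190.

\bibitem{KO} S.~Konyagin and K.~Oganesyan, Upper and lower estimates for
integer complexity, arXiv:2603.20876, 2026.

\bibitem{MP} K.~Mahler and J.~Popken, On a maximum problem in arithmetic
(Dutch), {\it Nieuw Arch.\ Wiskunde} (3), {\bf 1} (1953), 1--15.

\bibitem{Raws} D.~A.~Rawsthorne, How many 1's are needed?,
{\it Fibonacci Quart.}, {\bf 27} (1989), 14--17.

\end{thebibliography}

\end{document}
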